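\documentclass[a4paper,leqno,11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{url}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{subsec}[theorem]{}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{table}{section}

\newenvironment{myeq}
{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}
{\end{equation}}
\newenvironment{mysubsection}[1]
{\begin{subsec}\textbf{#1.}}
{\end{subsec}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
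\newcommand{\HH}{\mathcal{H}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\res}{\operatorname{res}}

\begin{document}

\title{The level of lens spaces at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p$ odd, we decide when there is an equivariant map between the unit spheres of two fixed point free representations of $C_{p^n}$, provided that no proper subgroup has fixed spaces of equal dimension in the two. This gives the exact level of every lens space of odd prime power order. We also complete the list of compact Lie groups which satisfy a weak Borsuk--Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}
By the Borsuk--Ulam theorem, an equivariant map between spheres with free $C_p$-actions cannot lower the dimension. Over $C_{p^n}$ with $n\geq 2$, there are maps between spheres without fixed points which do lower it, and one would like to know by how much. The basic case concerns the lens space $S^{2m-1}/C_{p^{n-1}}$, with its free action of $C_{p^n}/C_{p^{n-1}}\cong C_p$. Its \emph{level} $\ell_n(m)$ is the least $d$ for which it has a $C_p$-map to $S^{2d-1}\subset\C^d$. Equivalently, $d$ is least such that some map $S^{2m-1}/C_{p^n}\to S^{2d-1}/C_p$ is onto on fundamental groups.

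The corresponding problem for real projective spaces, where the group is $C_4$, was solved by Stolz \cite{Sto89}. For $p$ odd and $n=2$, Meyer \cite{Mey98} found the level up to an error of one. For general $n$, one has the estimates
\[
\Big\lceil \frac{m-1}{p^{n-1}}\Big\rceil+1\ \leq\ \ell_n(m)\ \leq\ \Big\lceil \frac{m}{p^{n-1}}\Big\rceil+2n-2 .
\]
The lower bound comes from $K$-theory (see \cite{Vic69}, \cite{Mun70}, \cite{Bar90}, \cite{Oha17}), and the upper bound was derived from Meyer's maps by Crabb \cite[\S 6]{Cra22}. We determine the level at all odd primes.

\begin{thma}
If $p$ is odd and $m,n\geq 2$, then $\ell_n(m)=\lceil m/p^{n-1}\rceil+1$.
\end{thma}

For instance, $S^{2m-1}/C_{p^n}$ has a map to $S^3/C_p$ which is onto on fundamental groups exactly when $m\leq p^{n-1}$. Theorem A is a case of a criterion which allows isotropy in the source. Let $\lambda_i$ be the $p^i$-th power of the standard character of $C_{p^n}$. For our purposes, every fixed point free representation may be replaced by a sum of $\lambda_0,\dots,\lambda_{n-1}$ (see Example \ref{power}).

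\begin{thmb}
Let $p$ be odd, $V=\sum_{i=0}^{n-1}v_i\lambda_i$ and $W=\sum_{i=0}^{n-1}w_i\lambda_i$. There is a $C_{p^n}$-map $S(V)\to S(W)$ if
\begin{myeq}\label{ineq}
\sum_{i=j}^{n-1}p^i(w_i-v_i)\geq p^{n-1}\qquad\text{for all }\ 0\leq j\leq n-1.
\end{myeq}
If $\dim V^K\neq\dim W^K$ for every proper subgroup $K$, then \eqref{ineq} is also necessary.
\end{thmb}

When $S(V)$ is free, Crabb \cite[Theorem 1.3 and \S 6]{Cra22} constructs such a map with the constant $n(n+1)p^{n-1}-\frac{p^n-1}{p-1}$ in place of $p^{n-1}$ at $j=0$. For $C_{p^2}$ we can drop the hypothesis on dimensions, and the answer for all $V$ and $W$ is in Table \ref{tab}. For $n\geq 3$ we do not decide every pair with an equality $\dim V^K=\dim W^K$, and we do not treat the groups $C_{2^n}$.

Our construction parallels an observation of Basu and Ghosh \cite[\S 4]{BG21} on equivariant cohomology with constant coefficients. Over $C_{p^n}$, a power of an Euler class pulled back from a quotient group becomes highly divisible by the Euler class $a_{\lambda_0}$. They find this from the cofibre sequences $S(\lambda_i)_+\to S^0\to S^{\lambda_i}$, and express it through the power maps $S^{\lambda_i}\to S^{\lambda_j}$. We realize a part of this divisibility by maps of spaces. The cone of the last power map $S(\lambda_{n-1})\to S(\lambda_n)$ is a mod $p$ Moore space, and on it $a_{\lambda_{i+1}}$ turns out to be divisible by $a_{\lambda_i}^p$. The Moore space can be used repeatedly, at the total cost of a single copy of $\lambda_{n-1}$. This cost is the right hand side of \eqref{ineq}. Unlike the constructions of Stolz and Meyer, the argument is unstable throughout and needs no Adams spectral sequence.

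The power maps have a second application. Bartsch \cite{Bar92} raised the problem of finding the compact Lie groups for which $\dim W$ must grow with $\dim V$, and Nagasaki \cite{Nag24} solved it for Abelian groups. We settle the remaining groups: the only examples are the finite $p$-groups and the tori (Theorem \ref{weak}).

\begin{mysubsection}{Organization}
Section \ref{euler} fixes the terminology and proves the necessity in Theorem B. Section \ref{moore} constructs the self-maps of Moore spaces, which yield maps $S^V\to S^W$. These are desuspended in Section \ref{desusp}, finishing the proof of Theorem B. Section \ref{examples} contains Theorem A and the other applications.
\end{mysubsection}

\begin{notation}
We write $\T$ for the circle group, and $\chi^r$ for $\C$ with $z\in\T$ acting as $z^r$. Except in \S\ref{lie} and Theorem \ref{weak}, $p$ is an odd prime. We put $G=C_{p^n}\subset\T$ and $\lambda_i=\chi^{p^i}|_G$, so that $\lambda_n$ is trivial. The unit sphere of a representation $V$ is $S(V)$, its one-point compactification is $S^V$, and $mV$ is the sum of $m$ copies of $V$. We call $V$ \emph{fixed point free} if the whole group fixes no non-zero vector.
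\end{notation}

\section{Euler classes and equivariant maps}\label{euler}
This section collects the elementary constructions of maps between spheres, and the obstruction coming from $K$-theory. We refer to \cite{tD87} for equivariant obstruction theory and for the degree in equivariant $K$-theory.

\begin{defn}
The unreduced suspension $\tS X$ of a $G$-space $X$ has two poles, denoted $0$ and $\infty$. A $G$-map $\tS X\to\tS Y$ is \emph{polar} if it preserves each of them. We identify $\tS S(V)$ with $S^V$, based at $\infty$. The inclusion of the poles is the \emph{Euler class} $a_V\colon S^0\to S^V$.
\end{defn}

Thus a polar map $S^V\to S^W$ exhibits $a_W$ as a multiple of $a_V$, and every $G$-map $S(V)\to S(W)$ suspends to one.

\begin{exam}\label{power}
The formula $z\mapsto z^s$ gives a $\T$-map $S(\chi^r)\to S(\chi^{rs})$. Every non-trivial irreducible real representation of $G$ is the restriction of some $\chi^{rp^i}$ with $p\nmid r$ and $i<n$. Power maps give $G$-maps in both directions between its unit circle and $S(\lambda_i)$. Since $S(V\oplus V')$ is the join $S(V)*S(V')$, we may replace any fixed point free representation by a sum of the $\lambda_i$, without changing the dimensions of its fixed spaces. In the same way, if $V$ is such a sum and $\dim_\C V=m$, there are $G$-maps
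\[
S(m\lambda_0)\to S(V)\to S(m\lambda_{n-1}).
\]
\end{exam}

From now on $V=\sum_{i<n}v_i\lambda_i$ and $W=\sum_{i<n}w_i\lambda_i$. The subgroup $C_{p^j}$ fixes the summands with $i\geq j$.

\begin{mysubsection}{The degree in $K$-theory}
Let $f\colon S^V\to S^W$ be polar. It pulls the Bott class of $W$ back to $d(f)$ times the Bott class of $V$, for a unique element
\[
d(f)\in R(G)=\Z[z]/(z^{p^n}-1).
\]
Put $e(U)=\sum_k(-1)^k\Lambda^kU$. For $K\leq G$, the Bott class of $V$ restricts on $S^{V^K}$ to $e(V/V^K)$ times the Bott class of $V^K$. Hence
\begin{myeq}\label{degree}
\res^G_K d(f)\cdot e(V/V^K)=D_K\cdot e(W/W^K)\quad\text{in } R(K),
\end{myeq}
where the integer $D_K$ describes the effect of $f^K$ on non-equivariant reduced $K$-theory. By the Chern character, $D_K$ is the degree of $f^K$ if $\dim V^K=\dim W^K$, and is $0$ otherwise. In particular $D_G=1$.
\end{mysubsection}

The next argument is the usual one, as in \cite{Bar90}, \cite{Oha17}, \cite{Cra22}. Including the trivial subgroup in it improves the bound stated in \cite{Cra22} by one.

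\begin{prop}\label{necessary}
Suppose that $\dim V^K\neq\dim W^K$ for all $K\neq G$. If there is a polar map $f\colon S^V\to S^W$, then \eqref{ineq} holds.
\end{prop}

\begin{proof}
Let $h$ generate a proper subgroup $K$. Then $D_K=0$, while the character of $e(V/V^K)$ is non-zero at $h$. By \eqref{degree}, the character of $d(f)$ vanishes at $h$. So $d(f)$ restricts to zero on $C_{p^{n-1}}$, which means that it is a multiple of $1-z^{p^{n-1}}$.

Now take $K=G$ in \eqref{degree} and put $z=\zeta$, a primitive $p^n$-th root of unity. For $i<n$, the $(1-\zeta)$-adic valuation of $1-\zeta^{p^i}$ is $p^i$. Comparing valuations gives
\[
p^{n-1}+\sum_i p^iv_i\leq\sum_i p^iw_i,
\]
which is the case $j=0$. Applying this case to the group $G/C_{p^j}$ and the map $f^{C_{p^j}}$, we obtain $\sum_{i\geq j}p^{i-j}(w_i-v_i)\geq p^{n-j-1}$.
\end{proof}

\section{Moore spaces \& their equivariant self-maps}\label{moore}
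We now show that \eqref{ineq} produces a polar map $S^V\to S^W$. The main step is a single obstruction problem over $\C P^{p-1}$, which we solve for the circle group.

\begin{defn}
For $q\geq 1$, let $M_q$ be the mapping cylinder of the $p$-th power map $S(\chi^q)\to S(\chi^{pq})$, and let $A_q=S(\chi^q)$ be its source end. The based $\T$-space $P_q=M_q/A_q$ is a mod $p$ Moore space $S^1\cup_pe^2$. We also need the pair of joins
\[
(J,J_0)=\big(S(\chi^p)*M_q,\ S(\chi^p)*A_q\big).
\]
Complex conjugation commutes with power maps, so all these actions extend to $O(2)=\T\rtimes C_2$.
\end{defn}

\begin{lemma}\label{homotopy}
The pair $(J,J_0)$ is $2$-connected, and its homotopy groups are finite $p$-groups. For $d\leq 2p$,
\[
\pi_d(J,J_0)\cong\begin{cases}\Z/p&\text{if } d=3\text{ or } d=2p,\\ 0&\text{otherwise,}\end{cases}
\]
and $O(2)$ acts trivially on these groups.
\end{lemma}

\begin{proof}
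The space $J_0$ is a $3$-sphere, $J$ deformation retracts to the $3$-sphere $S(\chi^p)*S(\chi^{pq})$, and the inclusion has degree $p$. As $S^3$ is a group, a self-map of degree $p$ induces multiplication by $p$ on homotopy groups. This gives exact sequences
\[
0\to\pi_d(J)/p\to\pi_d(J,J_0)\to\{\alpha\in\pi_{d-1}(J_0)\mid p\alpha=0\}\to 0.
\]
The first $p$-torsion in $\pi_*(S^3)$ is a copy of $\Z/p$ in degree $2p$, and the groups above degree $3$ are finite \cite{Ser53}. So the groups are as stated, and $\pi_d(J,J_0)=\pi_d(J)/p$ for $d\leq 2p$. Conjugation reflects both circles of the join, so it has degree $+1$ on $J$.
\end{proof}

Let $B=S(p\chi)\times EC_2$, where $O(2)$ acts on the second factor through $C_2$. This is a free $O(2)$-space. For a $C_2$-module $\Pi$, consider the Borel cohomology groups
\[
\HH^d(\Pi)=H^d_{O(2)}(B\times M_q,\,B\times A_q;\,\Pi).
\]

\begin{lemma}\label{cohomology}
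If $\Pi$ is a finite $p$-group, then $\HH^d(\Pi)=0$ for $d>2p$. For the trivial module $\Z/p$, we also have $\HH^{2p}(\Z/p)=0$.
\end{lemma}

\begin{proof}
Since $p$ is odd, restriction to $\T$ identifies $\HH^d(\Pi)$ with the $C_2$-invariants in
\[
H^d_\T\big(S(p\chi)\times M_q,\,S(p\chi)\times A_q;\,\Pi\big).
\]
This is the cohomology of a pair of bundles over $S(p\chi)/\T=\C P^{p-1}$ with fibre $(M_q,A_q)$. It vanishes for $d>2p$. For $d=2p$ and $\Pi=\Z/p$, the Serre spectral sequence identifies it with
\[
H^{2p-2}(\C P^{p-1};\Z/p)\otimes H^2(M_q,A_q;\Z/p).
\]
Conjugation acts on the first factor by $(-1)^{p-1}=1$. It acts on the second factor, which is isomorphic to $H^1(A_q;\Z/p)$, by $-1$. Hence there are no non-zero invariants.
\end{proof}

\begin{prop}\label{selfmap}
If $p$ divides $q$, there is a based $\T$-map
\[
y\colon S^{p\chi}\wedge P_q\to S^{\chi^p}\wedge P_q\qquad\text{with}\qquad y\circ(a_{p\chi}\wedge 1)=a_{\chi^p}\wedge 1.
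\]
\end{prop}

\begin{proof}
Let $\iota\colon(M_q,A_q)\to(J,J_0)$ be the inclusion of the second factor of the join. The complement $J\setminus J_0$ is the product of an open disk in $\chi^p$ with $M_q\setminus A_q$. Therefore $J/J_0\cong S^{\chi^p}\wedge P_q$, and $\iota$ induces $a_{\chi^p}\wedge 1$ on the quotients.

We claim that the composite
\begin{myeq}\label{compress}
(B\times M_q,\,B\times A_q)\longrightarrow(M_q,A_q)\stackrel{\iota}{\longrightarrow}(J,J_0)
\end{myeq}
is $O(2)$-homotopic, relative to $B\times A_q$, to a map into $J_0$. The action on the source is free, so the obstructions lie in the groups $\HH^d(\pi_d(J,J_0))$. By Lemmas \ref{homotopy} and \ref{cohomology}, these vanish for $d\neq 3$.

The obstruction for $d=3$ is the primary one. It is the pullback along \eqref{compress} of the fundamental class in $H^3_{O(2)}(J,J_0;\Z/p)$, and it suffices to show that it vanishes after restriction to $\T$. As $p$ divides $q$, the circle acts on $J$ and $M_q$ through $\overline\T=\T/C_p$. The fundamental class for $\T$ is inflated from the one for $\overline\T$. So it is enough to prove that the inflation map
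\[
H^3_{\overline\T}(M_q,A_q;\Z/p)\to H^3_\T(M_q,A_q;\Z/p)
\]
is zero. The cohomology of $(M_q,A_q)$ lies in degrees $1$ and $2$. By the Serre spectral sequence over $B\overline\T$, every element of the source is a product $\bar x\cdot c$, where $\bar x$ generates $H^2(B\overline\T;\Z)$ and $c$ is a mod $p$ class of degree $1$. The inflation of $\bar x$ is $p$ times a generator of $H^2(B\T;\Z)$, so the product inflates to zero. This proves the claim.

Restrict the homotopy to the $\T$-subspace $S(p\chi)\times\{\mathrm{pt}\}$ of $B$ and pass to quotients. The result is a based $\T$-null-homotopy of
\[
S(p\chi)_+\wedge P_q\longrightarrow P_q\xrightarrow{\ a_{\chi^p}\wedge 1\ }S^{\chi^p}\wedge P_q.
\]
The mapping cone of the first map is $S^{p\chi}\wedge P_q$, so the null-homotopy defines $y$.
\end{proof}

\begin{rmk}
The underlying map of $y$ has degree $2p-2$, like the self-map of the Moore spectrum due to Adams \cite{Ada66}, which was desuspended by Cohen and Neisendorfer \cite{CN86}. Stable equivariant relatives of the Adams map are studied in \cite{BHZ24}. These results are not used here.
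\end{rmk}

We return to $G$, and put $P=P_{p^{n-1}}$. The target end $S(\lambda_n)$ of the mapping cylinder is fixed by $G$, so any of its points defines a based $G$-map $s\colon S^0\to P$. Collapsing this end to a point turns $P$ into $\tS S(\lambda_{n-1})$. We obtain a factorization
\begin{myeq}\label{factor}
a_{\lambda_{n-1}}\colon\ S^0\stackrel{s}{\longrightarrow}P\stackrel{c}{\longrightarrow}S^{\lambda_{n-1}}.
\end{myeq}

\begin{defn}
For representations $U$ and $U'$ of $G$, write $U\preceq U'$ if there is a based $G$-map $F\colon S^U\wedge P\to S^{U'}\wedge P$ with $F\circ(a_U\wedge 1)=a_{U'}\wedge 1$.
\end{defn}

This relation is transitive, holds when $U\subseteq U'$, and is preserved by adding the same representation to both sides. For $0\leq i\leq n-2$, take $q=p^{n-1-i}$ in Proposition \ref{selfmap}, and pull back along the homomorphism $G\to\T$, $z\mapsto z^{p^i}$. Then $\chi$, $\chi^p$ and $P_q$ become $\lambda_i$, $\lambda_{i+1}$ and $P$. Hence
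\begin{myeq}\label{trade}
p\lambda_i\preceq\lambda_{i+1}\qquad\text{for }\ 0\leq i\leq n-2.
\end{myeq}

\begin{prop}\label{polar}
Suppose that \eqref{ineq} holds. Then $W=W'\oplus\lambda_{n-1}$, where $V\preceq W'$, and $(W')^K\neq 0$ whenever $V^K\neq 0$. Moreover, there is a polar map $S^V\to S^W$.
\end{prop}

\begin{proof}
The case $j=n-1$ of \eqref{ineq} gives $w_{n-1}\geq 1$. So we may write $W=W'\oplus\lambda_{n-1}$ with $W'=\sum w_i'\lambda_i$. Then \eqref{ineq} says that the integers
\[
t_j=\sum_{i\geq j}p^{i-j}(w'_i-v_i)
\]
are non-negative, and this implies the statement about fixed spaces. Define
\[
U_j=\sum_{i<j}w_i'\lambda_i+t_j\lambda_j+\sum_{i\geq j}v_i\lambda_i\qquad(0\leq j\leq n-1).
\]
We have $V\subseteq U_0$ and $U_{n-1}=W'$. Since $t_j+v_j=w'_j+pt_{j+1}$, one obtains $U_{j+1}$ from $U_j$ by replacing $pt_{j+1}\lambda_j$ with $t_{j+1}\lambda_{j+1}$. So $U_j\preceq U_{j+1}$ by \eqref{trade}, and $V\preceq W'$. If $F$ is the resulting map, the composite
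\begin{myeq}\label{composite}
S^V\xrightarrow{\ 1\wedge s\ }S^V\wedge P\xrightarrow{\ F\ }S^{W'}\wedge P\xrightarrow{\ 1\wedge c\ }S^W
\end{myeq}
is polar by \eqref{factor}.
\end{proof}

\section{Desuspension of polar maps}\label{desusp}
The maps \eqref{composite} usually lie far outside the stable range, so the Freudenthal theorem does not apply to them. We use instead that, at an odd prime, an odd sphere is the homotopy fixed point space of an involution on the loop space of its suspension. The use of such involutions in the study of suspension is classical (see \cite{Cra80}). We start with a standard property of mapping spaces.

\begin{lemma}\label{roots}
Let $X$ be a finite $G$-CW complex and $Z$ a based $G$-space. Suppose that for every isotropy group $K$ of $X$, the space $Z^K$ is simply connected and its homotopy groups are $\Z[1/2]$-modules. Then squaring is a bijection on $\pi_j\Map_G(X,Z)$ for all $j\geq 1$, where the base point is the constant map.
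\end{lemma}

\begin{proof}
Write $Q_j(X)=[X,\Omega^jZ]^G$ for this group, and induct on the number of cells. If $X=X'\cup(G/K\times D^d)$, there is an exact sequence of groups
\[
Q_{j+1}(X')\to\pi_{j+d}(Z^K)\to Q_j(X)\to Q_j(X')\to\pi_{j+d-1}(Z^K),
\]
whose last map is given by restriction to the attaching sphere. The image of the second map is central. Indeed, its elements are represented by maps which are trivial outside the orbit of a small disk in the new cell. For $j=1$, any other element can be made trivial on that orbit, as $\Omega Z^K$ is connected.

Bijectivity of squaring passes to kernels of homomorphisms, to cokernels of homomorphisms of Abelian groups, and to central extensions. So it passes from $X'$ to $X$.
\end{proof}

\begin{prop}\label{desuspend}
Let $X$ be a finite $G$-CW complex such that $\dim_\C W^K\geq 2$ for every isotropy group $K$ of $X$. If there is a polar map $\tS X\to S^W$, then there is a $G$-map $X\to S(W)$.
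\end{prop}

\begin{proof}
We first localize the target. For $r\equiv 1\pmod{p^n}$, the join of the $r$-th power maps is a $G$-map $S(W)\to S(W)$, of degree $r^{\dim_\C W^K}$ on $S(W^K)$. Choose a sequence of such positive integers $r$ in which every prime other than $p$ divides infinitely many terms, and let $E$ be the mapping telescope. For each isotropy group $K$ of $X$, the space $E^K$ is a $p$-local sphere of dimension $2u-1$, where $u=\dim_\C W^K\geq 2$. As $X$ is compact, any $G$-map $X\to E$ lands in a finite part of the telescope, which maps to $S(W)$. So it suffices to find a $G$-map $X\to E$.

Let $Z=\tS E$, and let $\tau$ be the reflection of $Z$ which exchanges the poles. Let $Y$ be the $G$-space of paths in $Z$ from $0$ to $\infty$, with the involution
\[
\bar\gamma(t)=\tau\gamma(1-t).
\]
The meridian through a point of $E$ is fixed by this involution. So we have $G$-maps
\[
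E\to Y^{C_2}\to Y^{hC_2}=\Map(EC_2,Y)^{C_2}.
\]

\emph{Step 1: $E^K\to(Y^K)^{hC_2}$ is a weak equivalence for each isotropy group $K$ of $X$.} The space $Z^K$ is a $p$-local $2u$-sphere, so $Y^K\simeq\Omega Z^K$ is simply connected and $p$-local. Since $p$ is odd, $(Y^K)^{hC_2}$ is connected and its homotopy groups are the invariants in $\pi_*(Y^K)$. Under the isomorphism $\pi_j(Y^K)\cong\pi_{j+1}(Z^K)$, the inclusion of the meridians becomes the suspension homomorphism, and the involution becomes $-\tau_*$. By Serre \cite{Ser53}, the map
\[
\pi_j(S^{2u-1})\oplus\pi_{j+1}(S^{4u-1})\to\pi_{j+1}(S^{2u}),\qquad(\alpha,\beta)\mapsto\Sigma\alpha+[1,1]\circ\beta,
\]
is an isomorphism at odd primes, where $[1,1]$ is the Whitehead square of the identity. The involution fixes the first summand. As $\tau$ has degree $-1$, we have $\tau_*[1,1]=[-1,-1]=[1,1]$, so the involution is $-1$ on the second summand. This proves Step 1.

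By induction over the cells of $X$, every $G$-map $X\to Y^{hC_2}$ now lifts to $E$ up to homotopy. Such a map is the same as a homotopy fixed point of $C_2$ on $L=\Map_G(X,Y)$. The space $L$ consists of the paths in $\Map_G(X,Z)$ from the constant map $0$ to the constant map $\infty$. It is non-empty, because of the polar map $\tS X\to S^W\subset Z$.

\emph{Step 2: some component of $L$ is preserved by the involution.} We compose homotopy classes of paths from left to right. The group $Q=\pi_1(\Map_G(X,Z),0)$ acts freely and transitively on $\pi_0L$, and it has unique square roots by Lemma \ref{roots}. Choose $f\in\pi_0L$, so that $\bar f=\tau(f)^{-1}$, and put $a=\bar ff^{-1}\in Q$. The formula
\[
\theta(b)=f\,\tau(b)^{-1}f^{-1}
\]
defines an anti-automorphism of $Q$, and we compute
\[
\overline{bf}=\bar f\,\tau(b)^{-1}=a\,\theta(b)f,\qquad
\theta(a)=f\,\tau(f)\,\tau(\bar f)^{-1}f^{-1}=f\bar f^{-1}=a^{-1}.
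\]
Let $b$ be the square root of $a$. Then $\theta(b)=b^{-1}$ by uniqueness of square roots, and so $\overline{bf}=ab^{-1}f=bf$.

\emph{Step 3: this component $L'$ has a homotopy fixed point.} For $j\geq 1$, the group $\pi_jL'\cong\pi_{j+1}\Map_G(X,Z)$ is Abelian, and it is a $\Z[1/2]$-module by Lemma \ref{roots}. The obstructions to a section of $EC_2\times_{C_2}L'\to BC_2$ lie in the groups $H^{j+1}(C_2;\pi_jL')$ for $j\geq 1$, and these vanish.
\end{proof}

\begin{proof}[Proof of Theorem B]
Assume \eqref{ineq}. Proposition \ref{polar} gives a polar map $S^V\to S^W$. If $K$ is an isotropy group of $S(V)$, then $K\neq G$, so $K$ fixes $\lambda_{n-1}$. It also fixes a non-zero vector of $W'$. Hence $\dim_\C W^K\geq 2$, and Proposition \ref{desuspend} gives a $G$-map $S(V)\to S(W)$. The necessity is Proposition \ref{necessary}.
\end{proof}

\section{Levels and Borsuk--Ulam functions}\label{examples}
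We first apply Theorem B to free spheres and to the group $C_{p^2}$, and then turn to compact Lie groups.

\begin{theorem}\label{free}
Suppose that $w_{n-1}\geq 1$, and put $N=\sum_ip^iw_i-p^{n-1}$. There is a $G$-map $S(m\lambda_0)\to S(W)$ if and only if $m\leq\max(N,\dim_\C W)$.
\end{theorem}

\begin{proof}
If $m\leq\dim_\C W$, Example \ref{power} gives a map. Otherwise $V=m\lambda_0$ satisfies $\dim V^K\neq\dim W^K$ for all $K\neq G$, since $V^K=0\neq W^K$ when $K$ is also non-trivial. The inequalities \eqref{ineq} hold for $j\geq 1$, and the one for $j=0$ reads $m\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem A]
A $C_p$-map $S^{2m-1}/C_{p^{n-1}}\to S^{2d-1}$ is the same as a $G$-map $S(m\lambda_0)\to S(d\lambda_{n-1})$. By Theorem \ref{free}, it exists exactly when $m\leq\max(p^{n-1}(d-1),d)$. As $m\geq 2$, this forces $d\geq 2$, and then the maximum is $p^{n-1}(d-1)$.
\end{proof}

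\begin{rmk}
In Theorem \ref{free}, suppose that $N\geq\dim_\C W$. Then every finite free $G$-complex of dimension at most $2N$ maps to $S(W)$, whereas the sphere $S((N+1)\lambda_0)$ of dimension $2N+1$ does not. To see the first statement, note that such a complex maps to the $(2N-1)$-connected free complex $X=S(N\lambda_0)*G$, and that $\tS X=S^{N\lambda_0}\wedge\tS G$. Since $P$ is connected, $s\colon S^0\to P$ extends to a $G$-map $\tS G\to P$. So \eqref{composite} extends to a polar map $\tS X\to S^W$, and Proposition \ref{desuspend} applies.
\end{rmk}

\begin{exam}
Munkholm \cite{Mun70} studied when every continuous map $S^{2m-1}\to\R^r$ is constant on some orbit of the standard free action of $G$. A map with no such orbit exists exactly when there is a $G$-map $S(m\lambda_0)\to S(W)$, where $W$ is the sum of $r$ copies of the reduced real regular representation. Here $w_i=r(p-1)p^{n-1-i}/2$. By Theorem \ref{free}, every map is constant on some orbit if and only if
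\[
m>\max\Big(p^{n-1}\Big(\frac{rn(p-1)}{2}-1\Big),\ \frac{r(p^n-1)}{2}\Big).
\]
\end{exam}

\begin{mysubsection}{The group $C_{p^2}$}
For $n=2$, the cases excluded from Theorem B can be decided directly. The outcome is recorded in Table \ref{tab}.
\end{mysubsection}

\begin{table}[ht]
\begin{tabular}{|p{3.5cm}|p{6.5cm}|}
\hline
$\delta=w_1-v_1$ & A map $S(V)\to S(W)$ exists\\
\hline
$\delta<0$ & never\\
\hline
$\delta=0$ & if and only if $v_0-w_0\leq 0$\\
\hline
$\delta=1$ & if and only if $v_0-w_0\leq 1$\\
\hline
$\delta\geq 2$ & if and only if $v_0-w_0\leq p(\delta-1)$\\
\hline
\end{tabular}
\vspace{.2cm}
\caption{$C_{p^2}$-maps $S(v_0\lambda_0+v_1\lambda_1)\to S(w_0\lambda_0+w_1\lambda_1)$.}
\label{tab}
\end{table}

\begin{theorem}
For $G=C_{p^2}$, the existence of a $G$-map $S(V)\to S(W)$ is decided by Table \ref{tab}.
\end{theorem}

\begin{proof}
Proposition \ref{necessary} for $G/C_p$ rules out $\delta<0$. If $\delta\geq 0$ and $v_0-w_0\leq\delta$, a join of identity maps and power maps gives a $G$-map. If $\delta\geq 1$ and $v_0-w_0>\delta$, then Theorem B applies, and its condition is $v_0-w_0\leq p(\delta-1)$. This gives the last two rows.

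Let $\delta=0$, and let $f$ be the suspension of a $G$-map. By \eqref{degree} for $G/C_p$, the character of $d(f^{C_p})$ is $1$ at a generator and $D_{C_p}$ at the identity. So $D_{C_p}\equiv 1\pmod p$. Evaluating \eqref{degree} for $K=C_p$ at a primitive $p$-th root of unity $\omega$ shows that $(1-\omega)^{v_0}$ divides $D_{C_p}(1-\omega)^{w_0}$ in $\Z[\omega]$. Hence $v_0\leq w_0$.
\end{proof}

\begin{mysubsection}{Borsuk--Ulam functions}\label{lie}
Let $\Gamma$ be a non-trivial compact Lie group. Following Bartsch \cite{Bar92}, let $b_\Gamma(k)$ be the least value of $\dim_\R W$ over all $\Gamma$-maps $S(V)\to S(W)$ with $V$, $W$ fixed point free and $\dim_\R V\geq k$. Theorem A and Example \ref{power} give
\[
b_{C_{p^n}}(k)=2\Big\lceil\frac{k}{2p^{n-1}}\Big\rceil+2\qquad(p\text{ odd},\ n\geq 2,\ k\geq 3).
\]
One says that the \emph{weak Borsuk--Ulam theorem} holds for $\Gamma$ if $b_\Gamma$ is unbounded. The following facts are known, with $p$ now denoting any prime.
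\begin{enumerate}
\item It holds for finite $p$-groups \cite[Theorem 1]{Bar92}.
\item If it holds for $\Gamma$, then the identity component of $\Gamma$ is a torus and the group of components is a $p$-group \cite[Theorem 2]{Bar92}.
\item For Abelian $\Gamma$, it holds if and only if $\Gamma$ is a finite $p$-group or a torus \cite{Nag24}.
\end{enumerate}
For fixed $k$, the formula above drops to $4$ as $n$ grows. A group which contains a torus has power maps of every degree, and this has a similar effect.
\end{mysubsection}

\begin{theorem}\label{weak}
The weak Borsuk--Ulam theorem holds for a non-trivial compact Lie group $\Gamma$ if and only if $\Gamma$ is a torus or a finite group of prime power order.
\end{theorem}

\begin{proof}
By (1)--(3), it remains to show that $b_\Gamma$ is bounded when $\Gamma$ is non-Abelian and its identity component $T$ is a non-trivial torus. Choose irreducible complex representations $V_1$ of dimension at least $2$ and $V_2$ non-trivial on $T$. One of $V_1$, $V_2$, $V_1\otimes V_2$ is irreducible and has both properties; call it $V$. Passing to the image of $\Gamma$, we may assume that $V$ is faithful. The group is still non-Abelian, so $1\neq T\neq\Gamma$. We show that each $X=S(mV)$ maps to the sphere of a fixed point free representation whose dimension is independent of $m$.

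The isotropy groups of $X$ are pointwise stabilizers of non-zero subspaces of $V$. They all occur for $m=\dim_\C V$, so they lie in a finite set of conjugacy classes independent of $m$. If $H$ is one of them and $H\neq 1$, then $0\neq V^H\neq V$, so the normalizer $NH$ is a proper subgroup. By the Peter--Weyl theorem, there is a $\Gamma$-map $\Gamma/NH\to S(W_H)$ for some fixed point free $W_H$. The submanifold of points of orbit type $(H)$ maps to $\Gamma/NH$, by sending a point to its isotropy group, and so does a tubular neighbourhood of it. Using an invariant partition of unity, we obtain a $\Gamma$-map
\[
O\to S(W_0),\qquad W_0=\bigoplus_{(H)\neq(1)}W_H,
\]
on an invariant open neighbourhood $O$ of the non-free points.

Choose a compact free $\Gamma$-manifold with boundary $X'\subset X$ whose interior in $X$ contains $X\setminus O$. Let $\psi$ be a non-trivial irreducible complex representation of $\Gamma/T$, let $\eta$ be a non-trivial character of $T$, and put $U_r=\Ind_T^\Gamma\eta^r$ for $r\geq 1$. The representations $\psi\oplus U_r$ are fixed point free, and all have the same complex dimension $u\geq 2$. Viewing $U_r$ as a space of functions on $\Gamma$, pointwise $s$-th powers give a $\Gamma$-map $S(U_r)\to S(U_{rs})$ of degree $s^{[\Gamma:T]}$. Thus the telescope $E$ of the spheres $S(\psi\oplus U_{k!})$, $k\geq 1$, is non-equivariantly a $K(\Q,2u-1)$, and $\Gamma$ acts trivially on its homology.

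The only obstruction to a $\Gamma$-map $X'\to E$ lies in $H^{2u}(X'/\Gamma;\Q)$. By naturality, it is the rational Euler class of the vector bundle associated with $\psi\oplus U_1$. This vanishes, because the Euler class of $\psi$ comes from the finite group $\Gamma/T$. By compactness, we get a $\Gamma$-map $X'\to S(\psi\oplus U_r)$ for some $r$. Another partition of unity gives a $\Gamma$-map $X\to S(W_0\oplus\psi\oplus U_r)$, so $b_\Gamma\leq\dim_\R W_0+2u$.
\end{proof}

\end{document}
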